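\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prp}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{exm}[subsection]{Example}
\newtheorem{rmk}[subsection]{Remark}

\def\LL{\mathcal{L}}
\def\OO{\mathcal{O}}
\def\DD{\mathcal{D}}
\def\EE{\mathcal{E}}
\def\VV{\mathcal{V}}
\def\CC{\mathcal{C}}
\def\Aa{\mathcal{A}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\TT{\mathbb{T}}
\def\Sg{\Sigma}
\def\Coend{\mathrm{Coend}}
\def\Tot{\operatorname{Tot}}
\def\Sing{\operatorname{Sing}}
\def\Conf{\mathrm{Conf}}
\def\Mod{\mathrm{Mod}}
\def\Alg{\mathrm{Alg}}
\def\ev{\mathrm{ev}}
\def\id{\mathrm{id}}
\def\supp{\operatorname{supp}}
\def\uHom{\underline{\mathrm{Hom}}}
\def\pp{\mathbin{\square}}

\begin{document}

\title{Moment curves and the condensation of lattice path operads}
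\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify every filtration stage of the cyclic lattice path operad of Batanin and Berger. The stage of complexity $2m$ condenses to the semidirect product of the little $2m$-disks operad with the circle, acting with weights $1,2,\dots,m$. For the ordinary and the cyclic operad alike, we show that derived condensation has the expected homotopy type without any reductivity hypothesis, and that the corresponding disks operad is obtained by inverting the unary operations. The comparison rests on the convex geometry of moment curves.
\end{abstract}

\maketitle

\section*{Introduction}

Many $E_d$-algebras arise as totalizations of cosimplicial objects. McClure and Smith \cite{MS} found the combinatorial structure responsible for this, and Batanin and Berger \cite{BB} organized it into the \emph{lattice path operad} $\LL$, a coloured operad in sets filtered by suboperads $\LL_d$. Given a standard system of simplices $\delta$ in a monoidal model category, \emph{condensation} turns $\LL_d$ into an ordinary operad $\Coend_{\LL_d}(\delta)$, which acts on the totalization of each $\LL_d$-algebra.

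The main theorem of \cite{BB} (Theorem 3.8 there) says that this is an $E_d$-operad if $\LL$ is \emph{strongly $\delta$-reductive}, which means that certain maps are weak equivalences and remain so after every base change. The hypothesis holds in spaces and in chain complexes and fails in simplicial sets. Later applications, such as \cite[2.8]{BD}, retain it. Batanin and Berger also define cyclic operads $\LL^{cyc}_{2m}$ for all $m$. For $m=1$ they show that the condensation is a framed $E_2$-operad, in chain complexes and (as did Salvatore \cite{Sa}) in spaces. To our knowledge the stages with $m\geq 2$ have not been identified.

We treat all stages together. Let $\DD_d$ be the little $d$-disks operad, and let the circle $\TT$ act on $\RR^{2m}=\mathbb{C}^m$ with weights $1,2,\dots,m$. Let $(\OO,\DD)$ be either $(\LL_d,\DD_d)$ or $(\LL^{cyc}_{2m},\DD_{2m}\rtimes\TT)$. We prove the following.
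\begin{itemize}
\item[(i)] The condensation of $\LL^{cyc}_{2m}$ in spaces is weakly equivalent to $\DD_{2m}\rtimes\TT$, for every $m$ (Theorem \ref{top}). The same holds in chain complexes over any commutative ring (Corollary \ref{chains}).
\item[(ii)] In a cofibrantly generated monoidal model category, the condensation of $\OO$ maps, up to weak equivalence, to a derived condensation which is \emph{always} a model of $\DD$. This map is a weak equivalence exactly when one evaluation map in each arity is (Theorem \ref{main}).
\item[(iii)] As an $\infty$-operad, $\DD$ is the localization of $\OO$ at its unary operations (Theorem \ref{loc}).
\item[(iv)] In any symmetric monoidal $\infty$-category with cosimplicial limits, the totalization of an $\OO$-algebra is a $\DD$-algebra. Totalization is right adjoint to a full embedding of $\DD$-algebras into $\OO$-algebras (Theorem \ref{tot}).
\end{itemize}
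Some condition is unavoidable for the strict condensation. Example \ref{simp} shows that in simplicial sets it is empty in all arities $k\geq2$, even for $\LL$ itself. This disproves a conjecture of \cite[3.10(b)]{BB}.

The geometric idea is to place the letters of a lattice path along the moment curve in $\RR^d$. If the path has complexity at most $d$, different letters span disjoint convex sets. This is the classical description of Radon partitions of cyclic polytopes \cite{Br}. For the trigonometric moment curve the construction commutes with rotations, and this explains the weights. The same circle representation enters the work of Hesselholt and Madsen \cite{HM} on cyclic polytopes. To go back from configurations to lattice paths we use equipartitions by generalized power diagrams, as in \cite{AHA,KHA}. From \cite{MS} we take the homotopy type of the individual spaces of the topological condensation of $\LL_d$, but not the comparison of operad structures.

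\vspace{1ex}
The article is organized as follows.

Section \ref{prelim} fixes notation and proves two lemmas on operadic bimodules. The first is a model-categorical form of the torsor principle of Campos and Willwacher \cite{CW}.

Section \ref{curves} builds a bimodule from the moment curve and deduces the topological theorem.

Section \ref{model} transports this result to monoidal model categories.

Section \ref{localization} proves the localization theorem. Locally constant algebras over coloured operads have been studied by Batanin and White \cite{BW}, and general criteria for operadic localization are given by Lurie \cite[2.3.3]{Lu} and by Arakawa, Carmona and Pratali \cite{ACP}. We argue directly with free algebras, by a Beck--Chevalley argument in the spirit of \cite{BW}.

\vspace{1ex}
Two limitations should be noted. Statement (ii) uses cofibrant generation, which \cite{BB} does not assume and which (iv) does not need. Also, we do not treat dihedral extensions of $\LL$, although the moment curves are compatible with reflections.

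\section{\label{prelim}Condensation and operadic bimodules}

\subsection{The lattice path operads}\label{operads}
We use the numbering of the arXiv version of \cite{BB}. An element of $\LL(n_1,\dots,n_k;n)$ is a string containing $n_i+1$ copies of the letter $i$, for $1\le i\le k$, together with $n$ bars. It belongs to $\LL_d$ if, for all $i\neq j$, the substring formed by the letters $i$ and $j$ changes letter at most $d$ times. The unary operations form the simplex category $\Delta$. On the $i$-th input, a face deletes a copy of $i$ and a degeneracy doubles one. On the output, a coface doubles a bar or adds one at an end, and a codegeneracy erases a bar.

For even $d$, the operad $\LL_d^{cyc}$ contains $\LL_d$ and has Connes' category $\Lambda$ as its category of unary operations. Composition gives a bijection
\begin{equation}\label{free}
\LL_d(n_1,\dots,n_k;n)\times\prod_{i}\mathrm{Aut}_\Lambda([n_i])\;\cong\;\LL_d^{cyc}(n_1,\dots,n_k;n),
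\end{equation}
see \cite[4.1--4.2]{BB}. Here the number of changes read around a circle is the linear number rounded up to an even integer, so the bound $d$ means the same in both readings. Thus the multicyclic set $\LL^{cyc}_d(-,\dots,-;n)$ is freely generated by the multisimplicial set $\LL_d(-,\dots,-;n)$.

Throughout, we are in one of two cases.
\begin{itemize}
\item[] \emph{Linear case:} $d\geq1$, $\OO=\LL_d$, and $G$ is the trivial group.
\item[] \emph{Cyclic case:} $d=2m\geq2$, $\OO=\LL^{cyc}_d$, and $G=\TT=\RR/\ZZ$ acts on $\RR^d=\mathbb{C}^m$ by $\rho(s)=\mathrm{diag}(e^{2\pi is},e^{4\pi is},\dots,e^{2m\pi is})$.
\end{itemize}
In both cases $\Sg_k$ acts freely on the $k$-ary operations. Each $x\in\OO(n_1,\dots,n_k;n)$ has \emph{components} $x_i\in\OO(n_i;n)$, and the components of a composite are the composites of the components \cite[2.8, 4.1]{BB}.

Let $B\subset\RR^d$ be the open unit ball. We write $\DD=\DD_d\rtimes G$ for the operad whose $k$-ary operations are the $k$-tuples of maps $B\to B$ with disjoint images, each of the form $v\mapsto b+\lambda\rho(s)v$ with $\lambda>0$, cf.\ \cite{SW}. We call such a map \emph{axial} if $s=0$.

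\subsection{Condensation}\label{cond}
Let $\EE$ be a cofibrantly generated symmetric monoidal model category with unit $I$. We take this to include that the sources and targets of the generators are small relative to the cofibrations, as they are in spaces and in any combinatorial model category. Let $\delta$ be a \emph{standard system of simplices} in $\EE$ \cite[3.5]{BB}. This means that
\begin{itemize}
\item $\delta$ is a Reedy cofibrant cosimplicial object with $\delta^0=I$, all of whose operators are weak equivalences;
\item the realization $|-|_\delta=-\otimes_\Delta\delta$ is lax symmetric monoidal, and its structure maps are weak equivalences on Reedy cofibrant objects.
\end{itemize}
In particular $|-|_\delta$ restricts to a lax symmetric monoidal left Quillen functor on simplicial sets \cite[A.13]{BM2}. We write $\delta_{top}$ and $\delta_{yon}$ for the usual simplices in (compactly generated) spaces and in simplicial sets.

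Put $\Tot=\uHom_\Delta(\delta,-)$ and
\[
\xi_k(\delta)^n=\OO(-,\dots,-;n)\otimes_{\Delta^k}\delta^{\otimes k},\qquad \Coend_\OO(\delta)(k)=\Tot\,\xi_k(\delta).
\]
In the cyclic case this is, by adjunction, the condensation with respect to the left Kan extension $\delta^{cyc}$ of $\delta$ to $\Lambda$. This is the cocyclic object used in \cite[4.7]{BB}. The operad $\Coend_\OO(\delta)$ acts on the totalization of every $\OO$-algebra \cite[1.9]{BB}. Each symmetric sequence $(\xi_k(\delta)^n)_{k\ge0}$ is a right $\Coend_\OO(\delta)$-module, and as $n$ varies these form an $\OO$-algebra in right modules.

Evaluation in degree zero gives a map $\ev:\Tot Y\to Y^0$. \emph{If $Y$ is Reedy fibrant and all its operators are weak equivalences, then $\ev$ is a weak equivalence.} Indeed, $\ev$ is the totalization of the map from $Y$ to the constant object $Y^0$, which is a weak equivalence between Reedy fibrant objects.

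Two operads are \emph{weakly equivalent} if a zigzag of aritywise weak equivalences of operads connects them.

\subsection{Right modules}\label{modules}
Let $Q$ be an aritywise cofibrant operad in $\EE$. The category $\Mod_Q$ of right $Q$-modules is a cofibrantly generated symmetric monoidal model category over $\EE$, with aritywise weak equivalences and fibrations \cite[14.1]{Fr}. Its cofibrations are aritywise cofibrations. The module $Q$ is cofibrant, $\uHom(Q^{\otimes k},Y)=Y(k)$, and the endomorphism operad of the module $Q$ is $Q$. A \emph{$P$-$Q$-bimodule} is a $P$-algebra $N$ in $\Mod_Q$. A point $e:I\to N(1)$ defines maps
\[
P(k)\to N(k),\quad p\mapsto p(e,\dots,e),\qquad\qquad Q(k)\to N(k),\quad q\mapsto e\cdot q .
\]
The next lemma adapts \cite{CW}, using the endomorphism operads of arrows as in \cite{BM1}.

\begin{lem}\label{torsor}
Suppose that $N$ is aritywise fibrant and that $Q\to N$ is a weak equivalence. Then there are morphisms of operads
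\[
P\overset{\sim}{\longleftarrow}R\longrightarrow S\overset{\sim}{\longleftarrow}R'\overset{\sim}{\longrightarrow}Q
\]
such that $R(k)\to S(k)$ is isomorphic to $P(k)\to N(k)$ in the homotopy category of $\EE$.
\end{lem}

\begin{proof}
Factor $Q\to N$ in $\Mod_Q$ as a trivial cofibration $Q\to N'$ followed by a trivial fibration $N'\to N$. Put $S(k)=\uHom(N'^{\otimes k},N')$ and
\[
R(k)=P(k)\times_{\uHom(N'^{\otimes k},N)}S(k),\qquad R'(k)=Q(k)\times_{N'(k)}S(k).
\]
Here $R'$ is the endomorphism operad of the arrow $Q\to N'$, and $R$ is the pullback to $P$ of the endomorphism operad of $N'\to N$.

Since $N'^{\otimes k}$ is cofibrant, $S(k)\to\uHom(N'^{\otimes k},N)$ is a trivial fibration. Hence so is $R\to P$. Since $Q^{\otimes k}\to N'^{\otimes k}$ is a trivial cofibration and $N'$ is fibrant, $S(k)\to N'(k)$ is a trivial fibration. Hence so is $R'\to Q$, and $R'\to S$ is a weak equivalence by two-out-of-three. Finally, the composite of $R(k)\to S(k)$ with the weak equivalence $S(k)\to N'(k)\to N(k)$ equals the composite $R(k)\to P(k)\to N(k)$.
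\end{proof}

We also need Reedy fibrant replacements which remain $\OO$-algebras. Transfer theorems of this kind are developed in \cite{BW}. We prove the case that we use.

\begin{lem}\label{reedy}
Let $\VV=\Mod_Q$. For each $\OO$-algebra $X$ in $\VV$ there are morphisms of $\OO$-algebras $X\leftarrow X'\to X''$ with the following properties. Each $X'^n$ is cofibrant, $X'\to X$ is a trivial Reedy fibration in $\VV^\Delta$, each $X'^n\to X''^n$ is a trivial cofibration, and $X''$ is Reedy fibrant.
\end{lem}

\begin{proof}
Let $\mathsf T:\VV^\Delta\to\Alg_\OO(\VV)$ be the free algebra functor, and write $A\to A[u]$ for a pushout of $\mathsf T(u)$. Call $A$ \emph{cellular} if it is built from the initial algebra by a transfinite sequence of such pushouts, the maps $u$ being Reedy cofibrations. We claim that for cellular $A$ and a Reedy cofibration $u$, the object $A^n$ is cofibrant and $A^n\to A[u]^n$ is a cofibration, trivial if $u$ is. Granting this, the small object argument for the generating Reedy cofibrations produces $X'$, and the one for the generating trivial Reedy cofibrations produces $X''$.

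Let $\OO_A$ be the enveloping operad of $A$, whose algebras are the $\OO$-algebras under $A$. Its $r$-ary operations with output $n$ form a $\Sg_r$-equivariant $r$-fold simplicial object $\OO_A(r;n)$ of $\VV$, and $\OO_A(0;n)=A^n$. The map $\OO_A(r;n)\to\OO_{A[u]}(r;n)$ is a sequential composite of pushouts of the maps
\begin{equation}\label{layers}
\OO_A(r+s;n)\otimes_{\Delta^s\rtimes\Sg_s}u^{\square s},\qquad s\geq1,
\end{equation}
where $u^{\square s}$ is the external pushout-product power. This is the usual filtration of a cell attachment \cite[\S5]{WY}, with $\Delta^s\rtimes\Sg_s$ in place of $\Sg_s$. Its terms commute with reflexive coequalizers in $u$ and the attaching map. This reduces it to the usual case, in which $u$ is freely generated by an $\NN$-indexed family of maps.

For $a=(a_1,\dots,a_r)$ let $\beta_a$ be the boundary inclusion of the representable $r$-fold simplicial set of multidegree $a$, and let $\Sg_r\cdot\beta_a$ be the induced equivariant map. Call an equivariant map \emph{good} if it is a retract of a transfinite composite of pushouts of maps $(\Sg_r\cdot\beta_a)\pp v$, with $v$ a cofibration of $\VV$. For $r=0$ the good maps are the cofibrations. If $A$ is initial, then $\OO_A=\OO$. In that case $\emptyset\to\OO_A(r;n)$ is good by the skeletal filtration, because $\Sg_r$ permutes the nondegenerate multisimplices freely.

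Now take the pushout-product over $\Delta^s\rtimes\Sg_s$ of $u^{\square s}$ with $w=(\Sg_{r+s}\cdot\beta_a)\pp v$. As $\Sg_{r+s}$ is a free $\Sg_r\times\Sg_s$-set, the result is a finite coproduct of maps
\[
(\Sg_r\cdot\beta_{a'})\pp v\pp\lambda_{c_1}(u)\pp\cdots\pp\lambda_{c_s}(u),
\]
where $\lambda_c(u)$ is the $c$-th relative latching map of $u$. Such a map is good. For $r=0$ it is a trivial cofibration whenever $u$ is a trivial Reedy cofibration. Both conclusions pass to all good $w$. They therefore apply to \eqref{layers} if $\emptyset\to\OO_A(r+s;n)$ is good. By induction on the cells, $\emptyset\to\OO_A(r;n)$ is good for all $r$, $n$ and all cellular $A$. The case $r=0$ gives the claim.
\end{proof}

\section{\label{curves}Lattice paths on the moment curve}

In this section $P=\Coend_\OO(\delta_{top})$. Since $P(0)$ is a point, we describe the arities $k\geq1$.

\subsection{Coloured intervals}\label{intervals}
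Let $F_k$ be the realization of the $k$-fold simplicial set $\LL_d(-,\dots,-;0)$. It is a finite CW complex. A point of $F_k$ is a string whose entries carry nonnegative weights, the weights of each letter adding up to $1$. Replace each entry by an interval whose length is its weight divided by $k$. The points of $F_k$ then become the decompositions $a=(A_1,\dots,A_k)$ of $[0,1]$ into finite unions of intervals, where each $A_i$ has total length $1/k$ and any two colours alternate at most $d$ times. Put
\[
f^a_i(t)=k\cdot\mathrm{length}(A_i\cap[0,t]).
\]
We use the following consequence of \cite[Theorem 9.1 and Proposition 12.7]{MS}, see also \cite[3.10(a)]{BB}: \emph{$F_k$ has the homotopy type of the ordered configuration space $\Conf_k(\RR^d)$.}

Let $H_0$ be the convex space of continuous nondecreasing surjections $[0,1]\to[0,1]$. In the linear case put $J=[0,1]$ and $H=H_0$. In the cyclic case put $J=\RR/\ZZ$, and let $H$ be the monoid of continuous nondecreasing $f:\RR\to\RR$ with $f(t+1)=f(t)+1$, modulo integer constants. In both cases $H\cong G\times H_0$, the first coordinate being $f(0)$. Each $f\in H$ defines a probability measure $df$ on $J$ without atoms.

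Call $f,g\in H$ \emph{separated} if $J$ can be cut at no more than $d$ points into arcs, each of which is null for $df$ or for $dg$. If $f,g$ are separated and $h\in H$, then $f\circ h$ and $g\circ h$ are separated: cut at one $h$-preimage of each cutting point.

The following description is essentially that of \cite{MS,Sa}.

\begin{lem}\label{describe}
There are homeomorphisms
\[
\xi_k(\delta_{top})^\bullet\cong F_k\times\delta_{top}^\bullet\times G^k,\qquad P(k)\cong F_k\times H_0\times G^k,
\]
the first being cosimplicial. Each $p=(a,h,s)\in P(k)$ has components $p_i\in P(1)=H$, given on $[0,1]$ by $p_i=s_i+f_i^a\circ h$. They are pairwise separated, and the components of a composite $p(q_1,\dots,q_k)$ are the maps $q_{ij}\circ p_i$.
\end{lem}

\begin{proof}
Write $\delta_{top}^n=\{0\le t_1\le\dots\le t_n\le1\}$, and consider first the linear case. A point of $\xi_k(\delta_{top})^n$ has a unique representative with positive weights in which equal adjacent letters have a bar between them. Recording the coloured interval and the positions of the bars is therefore a continuous bijection of compact Hausdorff spaces onto $F_k\times\delta^n_{top}$. It is natural in $[n]$. A cosimplicial endomorphism of $\delta_{top}$ applies one element of $H_0$ to every coordinate. Totalization thus gives $P(k)\cong F_k\times H_0$.

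The components of operations of $\OO$ induce $k$ projections $\xi_k(\delta_{top})\to\xi_1(\delta_{top})$, and hence maps $P(k)\to P(1)$. The formula for composites is inherited from $\OO$. The $i$-th projection records the weight of the letter $i$ lying before each bar. So it sends $(a,t)$ to $(f_i^a(t_1),\dots,f_i^a(t_n))$, which gives the formula for $p_i$.

In the cyclic case, $\xi_1(\delta_{top})^n=(\delta^{cyc}_{top})^n$ is the space of tuples $x_0\le\dots\le x_n\le x_0+1$ modulo simultaneous integer translation. The monoid $H$ acts on it coordinatewise. Operators from $\Delta$ fix $x_0$. Hence $(s,t)\mapsto(s,s+t_1,\dots,s+t_n)$ is a cosimplicial homeomorphism $G\times\delta_{top}\cong\delta^{cyc}_{top}$. By \eqref{free},
\[
\xi_k(\delta_{top})^n=\LL_d(-,\dots,-;n)\otimes_{\Delta^k}(G\times\delta_{top})^k,
\]
and the formulas follow from the linear case.

Finally, $f_i^a$ and $f_j^a$ are separated. It suffices to cut once for each of the $c\le d$ changes between the colours $i$ and $j$. In the cyclic case we also cut at $0$ if $c$ is odd, which is allowed because $d$ is even. Precomposing with $h$ and adding constants preserve separation.
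\end{proof}

\subsection{Moment curves}
Define $\nu:J\to B$ in the linear and the cyclic case, respectively, by
\[
\nu(t)=\tfrac1{d+1}(t,t^2,\dots,t^d),\qquad \nu(t)=\tfrac1{d+1}(e^{2\pi it},e^{4\pi it},\dots,e^{2m\pi it}).
\]
In the cyclic case $\nu(t+s)=\rho(s)\nu(t)$. Affine functions on $\RR^d$ restrict along $\nu$ to the polynomials of degree $\le d$, or to the trigonometric polynomials of degree $\le m$. Hence:
\begin{itemize}
\item[(M1)] a nonconstant affine function vanishes at $\nu(t)$ for at most $d$ values of $t\in J$;
\item[(M2)] given distinct interior points $t_1,\dots,t_r$ of $J$, with $1\le r\le d$ and $r$ even in the cyclic case, some nonconstant affine function changes sign along $\nu$ exactly at these points.
\end{itemize}
For (M2) take $\prod(t-t_j)$, respectively $\prod\sin\pi(t-t_j)$.

For $f\in H$ let $K(f)\subset B$ be the interior of the convex hull of $\nu(\supp df)$, and let $b(f)=\int\nu\,df$. The point $b(f)$ depends continuously on $f$.

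\begin{lem}\label{bodies}
For $f,g\in H$ we have $b(f)\in K(f)$ and $K(g\circ f)\subset K(f)$. If $f$ and $g$ are separated, then $K(f)\cap K(g)=\emptyset$.
\end{lem}

\begin{proof}
If $b(f)\notin K(f)$, there is a nonconstant affine function which is nonnegative on $\nu(\supp df)$ and vanishes at $b(f)$. It then vanishes on all of $\nu(\supp df)$. As $\supp df$ is infinite, this contradicts (M1). The second statement holds because $\supp d(g\circ f)\subset\supp df$.

Let $f,g$ be separated. After merging neighbouring arcs, we may assume that the arcs are alternately null for $df$ and for $dg$. In the cyclic case their number is then even. By (M2), some nonconstant affine function is $\geq0$ on $\nu(\supp df)$ and $\leq 0$ on $\nu(\supp dg)$. So $K(f)$ and $K(g)$ lie in opposite open half-spaces.
\end{proof}

By Lemmas \ref{describe} and \ref{bodies}, the barycentres define a continuous \emph{moment map}
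\[
\mu:F_k\to\Conf_k(B),\qquad \mu_i(a)=b(f_i^a)=k\int_{A_i}\nu(t)\,dt .
\]

\begin{prp}\label{moment}
The moment map is a homotopy equivalence.
\end{prp}

\begin{proof}
We may regard $\mu$ as a map to $\Conf_k(\RR^d)$. We first construct a section up to homotopy.

Let $y\in\Conf_k(\RR^d)$ and put $g_i(t)=\langle y_i,\nu(t)\rangle$. For $c\in\RR^k$, let $A_i(c)\subset[0,1]$ be the set where $g_i+c_i$ is the largest of the $k$ functions $g_j+c_j$. By (M1), these sets are finite unions of intervals and points, they overlap in finitely many points, and any two of them alternate at most $d$ times. Consider
\[
\psi(c)=\int_0^1\max_i\,(g_i(t)+c_i)\,dt-\frac1k\sum_ic_i .
\]
This function is unchanged when the same constant is added to all $c_i$, and it tends to infinity on the hyperplane $\sum c_i=0$. So it has a minimum, at a point $c$ say. By dominated convergence, $\partial\psi/\partial c_i=\mathrm{length}\,A_i(c)-1/k$. Hence the sets $A_i(c)$ define a point $a(y)\in F_k$.

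For every $a'=(A_i')\in F_k$ we have
\[
\frac1k\sum_i\langle y_i,\mu_i(a')\rangle=\sum_i\int_{A'_i}(g_i+c_i)\,dt-\frac1k\sum_ic_i\;\le\;\psi(c),
\]
with equality if and only if $a'=a(y)$. Thus $a(y)$ is the unique maximum point, on the compact space $F_k$, of a function depending continuously on $y$. It follows that $y\mapsto a(y)$ is continuous. Now take for $a'$ the point obtained from $a(y)$ by exchanging the colours $i$ and $j$. The strict inequality gives
\[
\langle y_i-y_j,\;\mu_i(a(y))-\mu_j(a(y))\rangle>0\qquad(i\ne j).
\]
So the segment from $y$ to $\mu(a(y))$ stays in $\Conf_k(\RR^d)$, and $\mu\circ a\simeq\id$.

By (\ref{intervals}), the source and target of $\mu$ are abstractly homotopy equivalent. We have just shown that $\mu$ is surjective on components and, at suitable base points, on homotopy groups. There are three cases.
\begin{itemize}
\item For $d=1$, both spaces consist of $k!$ contractible components.
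\item For $d=2$, they are aspherical, with the pure braid group as fundamental group. This group is finitely generated and residually finite, so its surjective endomorphisms are bijective.
\item For $d\geq3$, they are simply connected, so their homotopy groups are finitely generated abelian groups. Again surjective endomorphisms are bijective.
\end{itemize}
In each case $\mu$ is a homotopy equivalence.
\end{proof}

\begin{thm}\label{top}
The operad $\Coend_\OO(\delta_{top})$ is weakly equivalent to $\DD$. In particular, for every $m\geq1$ the topological condensation of $\LL_{2m}^{cyc}$ is weakly equivalent to $\DD_{2m}\rtimes\TT$, where $\TT$ acts with weights $1,2,\dots,m$.
\end{thm}

\begin{proof}
We construct a $\DD$-$P$-bimodule $N$ and apply Lemma \ref{torsor}.

\emph{The bimodule.} Let $r_s\in H$ be translation by $s\in G$. Let $N(1)$ be the quotient of $\DD(1)\times H$ by the relation
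\[
(\phi\circ\rho(s),f)\sim(\phi,f\circ r_{-s}).
\]
Every class has a unique representative with $\phi$ axial. Since $K(f\circ r_{-s})=\rho(s)K(f)$, the \emph{body} $\phi(K(f))\subset B$ depends only on the class $[\phi,f]$. Let $N(k)\subset N(1)^k$ be the subspace of tuples with pairwise disjoint bodies.

An operation $(\chi_1,\dots,\chi_k)\in\DD(k)$ acts on the left by sending $k$ tuples $([\phi_{ij},f_{ij}])_j$ to the single tuple $([\chi_i\circ\phi_{ij},f_{ij}])_{i,j}$. The new bodies are clearly disjoint. Operations $q_1,\dots,q_k$ of $P$ act on the right by
\[
([\phi_i,f_i])_i\longmapsto([\phi_i,q_{ij}\circ f_i])_{i,j}.
\]
We check disjointness with Lemma \ref{bodies}. Bodies with different $i$ are disjoint because $K(q_{ij}\circ f_i)\subset K(f_i)$. For fixed $i$ the $q_{ij}$ are pairwise separated, hence so are the $q_{ij}\circ f_i$, and their bodies are disjoint too. The two actions are continuous, associative by Lemma \ref{describe}, and commute with each other. We take $e=[\id,\id]$ as base point.

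\emph{The homotopy type of $N(k)$.} Choose representatives with $\phi_i$ axial, and put $y_i=\phi_i(b(f_i))$. This point lies in the $i$-th body, so $y\in\Conf_k(B)$. We have
\[
\phi_i(v)=y_i+\lambda_i(v-b(f_i)),\qquad\lambda_i>0 .
\]
So $N(k)$ is a space of triples $(y,f,\lambda)\in\Conf_k(B)\times H^k\times(0,\infty)^k$. By convexity, decreasing the $\lambda_i$ keeps a triple in $N(k)$. Let $\epsilon(y)$ be a quarter of the least of the numbers $|y_i-y_j|$ ($i\neq j$) and $1-|y_i|$. Every triple with all $\lambda_i\le\epsilon(y)$ lies in $N(k)$. Moving $\lambda_i$ linearly to $\min(\lambda_i,\epsilon(y))$ and then to $\epsilon(y)$ deforms $N(k)$ onto a copy of $\Conf_k(B)\times H^k$. As $H_0$ is contractible, the map
\[
\pi:N(k)\to\Conf_k(B)\times G^k,\qquad (y,f,\lambda)\mapsto(y,(f_i(0))_i),
\]
is a homotopy equivalence.

\emph{The two comparison maps.} The composite of $\DD(k)\to N(k)$ with $\pi$ records the images of the point $b(\id)$ and the negatives of the rotation angles. It is a homotopy equivalence. The composite of $P(k)\to N(k)$ with $\pi$ restricts on the deformation retract $F_k\times\{\id\}\times G^k$ to $\mu\times\id$. It is a homotopy equivalence by Proposition \ref{moment}.

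Lemma \ref{torsor}, applied in simplicial sets to the bimodule $\Sing N$, now shows that $\Sing\DD$ and $\Sing P$ are weakly equivalent operads. Geometric realization gives the theorem.
\end{proof}

\begin{rmk}
The weights matter. The homotopy orbit space of the binary operations, under the three actions of the unary operations, is an invariant of the weak equivalence type of an operad. For $\DD_{2m}\rtimes\TT$ it is the Borel construction of the unit sphere of $\rho$. Its cohomology ring is $\ZZ[u]/(m!\,u^m)$ with $|u|=2$, so $H^{2m}=\ZZ/m!$. The scalar action of $\TT$ on $\mathbb{C}^m$ would give $H^{2m}=0$, and the trivial action would give $\ZZ$. For $m\geq2$, therefore, neither of these actions describes $\LL^{cyc}_{2m}$.
\end{rmk}

\section{\label{model}Condensation in monoidal model categories}

Let $\EE$ and $\delta$ be as in (\ref{cond}). The \emph{homotopy totalization} of a cosimplicial object is the totalization of a Reedy fibrant replacement.

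\begin{thm}\label{main}
All cosimplicial operators of $\xi_k(\delta)$ are weak equivalences. There are morphisms of operads in $\EE$
\[
\Coend_\OO(\delta)\overset{\sim}{\longleftarrow}R\longrightarrow S
\]
with the following properties.
\begin{itemize}
\item[(a)] $S$ is weakly equivalent to $|\Sing\DD|_\delta$.
\item[(b)] In the homotopy category of $\EE$, the map $R(k)\to S(k)$ is isomorphic to the canonical map from the totalization of $\xi_k(\delta)$ to its homotopy totalization. It is also isomorphic to $\ev:\Coend_\OO(\delta)(k)\to\xi_k(\delta)^0$.
\end{itemize}
In particular, $\Coend_\OO(\delta)$ is weakly equivalent to $|\Sing\DD|_\delta$ as soon as the maps $\ev$ are weak equivalences.
\end{thm}

In view of (b) we call $S$ the \emph{derived condensation}. In \cite{BB}, strong reductivity of $\LL$ is used to make the maps $\ev$ for $\LL_d$ weak equivalences by base change. Theorem \ref{main} requires neither stability under base change nor any degreewise hypothesis.

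\begin{proof}
Put
\[
Q=|\Sing\Coend_\OO(\delta_{top})|_\delta,\qquad X^n(k)=|\Sing\xi_k(\delta_{top})^n|_\delta .
\]
Since $|\Sing-|_\delta$ is lax symmetric monoidal, $Q$ is an operad and $X$ is an $\OO$-algebra in $\Mod_Q$. The operad $Q$ is aritywise cofibrant. By Theorem \ref{top} it is weakly equivalent to $|\Sing\DD|_\delta$. By Lemma \ref{describe}, the cosimplicial operators of $X$ are weak equivalences.

The maps $\Delta[n]\to\Sing\delta^n_{top}\to\Sing\xi_1(\delta_{top})^n$ realize to a cosimplicial map $e:\delta\to X(1)$. Combined with the $\OO$-action, $e$ gives cosimplicial maps $\xi_k(\delta)\to X(k)$. In degree $n$ these factor as
\[
\xi_k(\delta)^n\longrightarrow|\mathrm{diag}\,\OO(-,\dots,-;n)|_\delta\longrightarrow|\Sing\xi_k(\delta_{top})^n|_\delta .
\]
The second arrow realizes a weak equivalence of simplicial sets. The first arrow is defined for any $k$-fold simplicial set in place of $\OO(-,\dots,-;n)$, and it is a weak equivalence for the representable ones by the axioms for $\delta$. Its source and target preserve colimits and take monomorphisms to cofibrations. By skeletal induction it is always a weak equivalence. Hence $\xi_k(\delta)\to X(k)$ is a degreewise weak equivalence, which proves the first assertion.

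The point $e^0:I\to X^0(1)$ defines a module map $Q\to X^0$. It is the realization of the topological evaluation map, which in Lemma \ref{describe} is the projection $(a,h,s)\mapsto(a,s)$. So it is a weak equivalence.

Choose $X\leftarrow X'\to X''$ as in Lemma \ref{reedy}. Since $\delta$ is Reedy cofibrant, $e$ lifts to $X'(1)$, and we get a map $e'':\delta\to X''(1)$. By two-out-of-three, the maps
\begin{equation}\label{two}
\xi_k(\delta)^n\longrightarrow X''^n(k),\qquad Q\longrightarrow X''^0
\end{equation}
induced by $e''$ are weak equivalences. In particular $X''(k)$ is a Reedy fibrant replacement of $\xi_k(\delta)$.

Let $N=\Tot X''$. This is an aritywise fibrant $\Coend_\OO(\delta)$-algebra in $\Mod_Q$, pointed by $e''$. By (\ref{cond}), $\ev:N\to X''^0$ is a weak equivalence. Its composite with $Q\to N$ is the second map in \eqref{two}, so $Q\to N$ is a weak equivalence. The map $\Coend_\OO(\delta)(k)\to N(k)$ is the totalization of the first map in \eqref{two}. It fits into a commutative square
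\[
\begin{array}{ccc}
\Coend_\OO(\delta)(k)&\longrightarrow&N(k)\\
{\scriptstyle\ev}\big\downarrow&&\big\downarrow{\scriptstyle\sim}\\
\xi_k(\delta)^0&\overset{\sim}{\longrightarrow}&X''^0(k).
\end{array}
\]
Lemma \ref{torsor} now gives (a) and (b).
\end{proof}

\begin{cor}\label{chains}
If the cosimplicial objects $\xi_k(\delta)$ are Reedy fibrant, then $\Coend_\OO(\delta)$ is weakly equivalent to $|\Sing\DD|_\delta$. In particular, over any commutative ring, the chain complex condensation of $\LL^{cyc}_{2m}$ is weakly equivalent to the singular chain operad of $\DD_{2m}\rtimes\TT$.
\end{cor}

\begin{proof}
The first statement follows from Theorem \ref{main}(b). For the second, take for $\delta^n$ the normalized chains on $\Delta[n]$, with the projective model structure. The matching maps of a cosimplicial abelian group are surjective, so every cosimplicial chain complex is Reedy fibrant.
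\end{proof}

\begin{exm}\label{simp}
For $\OO=\LL_d$ with any $d$, and also for $\OO=\LL$, the simplicial set $\Coend_\OO(\delta_{yon})(k)$ is empty when $k\geq2$.

Indeed, the $p$-simplices of $\xi_k(\delta_{yon})^n$ are the elements of $\OO(p,\dots,p;n)$. A cosimplicial map $\delta_{yon}\to\xi_k(\delta_{yon})$ sends the vertex of $\Delta[0]$ to a permutation string $\sigma=\sigma_1\cdots\sigma_k$. It sends the edge of $\Delta[1]$ to a string with faces $\sigma|$ and $|\sigma$, which can only be $\sigma|\sigma$. Compatibility with the codegeneracy then forces the string $\sigma\sigma$ to be the degenerate edge $\sigma_1\sigma_1\cdots\sigma_k\sigma_k$. This is impossible for $k\geq2$.

The case $d=1$ is noted in \cite[3.10(b)]{BB}. The case $\OO=\LL$ refutes the conjecture made there, according to which $\Coend_\LL(\delta_{yon})$ would be weakly equivalent to the Barratt--Eccles operad. By Theorem \ref{main}, the derived simplicial condensation of $\LL_d$ is nevertheless an $E_d$-operad.
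\end{exm}

\section{\label{localization}Inverting the unary operations}

\subsection{Locally constant algebras}\label{lc}
We now regard operads as $\infty$-operads \cite{Lu}. An $\OO$-algebra is \emph{locally constant} if all unary operations act by equivalences. The \emph{localization} $\OO\to\overline\OO$ at the unary operations is the essentially surjective map for which restriction identifies $\overline\OO$-algebras with locally constant $\OO$-algebras, cf.\ \cite[\S1]{ACP}.

Let $\CC$ be a presentably symmetric monoidal $\infty$-category and $c\in\CC$. We use two instances of the formula for free algebras \cite[3.1.3]{Lu}. First, for an $\infty$-operad $\Aa$, the free algebra on $c$ placed at a colour $x$ has at the colour $y$ the value
\[
\coprod_{k\ge0}\big(\Aa(x,\dots,x;y)\otimes c^{\otimes k}\big)_{h\Sg_k}.
\]
Second, the free $\OO$-algebra $\mathsf T(c)$ on the constant cosimplicial object $c$ is given by
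\[
\mathsf T(c)^n=\coprod_{k\ge0}\big(\xi_k(\delta_{yon})^n\otimes c^{\otimes k}\big)_{h\Sg_k},
\]
because $\xi_k(\delta_{yon})^n$ is the homotopy colimit of $\OO(-,\dots,-;n)$ over $(\Delta^{\mathrm{op}})^k$.

\begin{thm}\label{loc}
The localization of $\OO$ at its unary operations is equivalent to $\DD$. That is,
\[
\LL_d[\Delta^{-1}]\simeq\DD_d,\qquad \LL_{2m}^{cyc}[\Lambda^{-1}]\simeq\DD_{2m}\rtimes\TT .
\]
\end{thm}

\begin{proof}
Take $\delta=\delta_{yon}$ in the proof of Theorem \ref{main}. The right $Q$-modules $Q$ and $X''^n$ are cofibrant and fibrant. They are all weakly equivalent, by \eqref{two} and because the operators of $X''$ are weak equivalences. Let $\Aa$ be the simplicial operad with these modules as colours, and with operations $\uHom(Y_1\otimes\cdots\otimes Y_k,Y)$. These are Kan complexes, all colours are equivalent, and the endomorphism operad of the colour $Q$ is $Q$. So $\Aa\simeq Q\simeq\DD$ by Theorem \ref{top}.

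The algebra $X''$ is a morphism $\ell:\OO\to\Aa$ which takes unary operations to equivalences. It induces $\bar\ell:\overline\OO\to\Aa$. We show that $\bar\ell$ is an equivalence.

Let $\mathsf F(c)$ be the free $\Aa$-algebra on $c$ at the colour $Q$. Since $\Aa(Q,\dots,Q;Y)=Y(k)$, we have
\[
(\ell^*\mathsf F(c))^n=\coprod_{k\ge0}\big(X''^n(k)\otimes c^{\otimes k}\big)_{h\Sg_k}.
\]
The map $e'':\delta_{yon}\to X''(1)$ gives a cosimplicial map from the constant object $c\simeq\delta_{yon}\otimes c$ to $\ell^*\mathsf F(c)$. Hence it gives a natural morphism of $\OO$-algebras
\begin{equation}\label{BC}
\mathsf T(c)\longrightarrow\ell^*\mathsf F(c).
\end{equation}
On the $k$-th summand this morphism is induced by the first map in \eqref{two}. So \eqref{BC} is an equivalence. In particular $\mathsf T(c)$ is locally constant.

For a locally constant algebra $A$, the contractibility of $\Delta$ gives
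\[
\mathrm{Map}(\mathsf T(c),A)\simeq\mathrm{Map}(c,\lim\nolimits_\Delta A)\simeq\mathrm{Map}(c,A^0).
\]
Thus $\mathsf T(c)$ is the free $\overline\OO$-algebra on $c$ at the colour $0$. The second map in \eqref{two} is an equivalence of colours $Q\to\ell(0)$. It exhibits $\mathsf F(c)$ as the free $\Aa$-algebra on $c$ at the colour $\ell(0)$. By construction \eqref{BC} matches the two generators. So it is the comparison map of free algebras induced by $\bar\ell$.

Take for $\CC$ the $\infty$-category of spaces, and $c=\{1,\dots,k\}$. The comparison map preserves the number of occurrences of each generator. At the colour $0$, its restriction to the summand where each generator occurs once is
\[
\bar\ell:\overline\OO(0,\dots,0;0)\longrightarrow\Aa(\ell(0),\dots,\ell(0);\ell(0)).
\]
This map is therefore an equivalence. Every colour of $\overline\OO$ is equivalent to $0$, and every colour of $\Aa$ is equivalent to $\ell(0)$. Hence $\bar\ell$ is fully faithful and essentially surjective.
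\end{proof}

\begin{thm}\label{tot}
Let $\CC$ be a symmetric monoidal $\infty$-category with limits of cosimplicial diagrams. Restriction along $\ell$ is a fully faithful functor
\[
\ell^*:\Alg_\DD(\CC)\longrightarrow\Alg_\OO(\CC),
\]
whose image consists of the locally constant algebras. It has a right adjoint, which sends an algebra $A$ to a $\DD$-algebra with underlying object $\lim_\Delta A$.
\end{thm}

\begin{proof}
The first assertion is Theorem \ref{loc}. For the second, assume first that $\CC$ is presentably symmetric monoidal. Both categories of algebras are then presentable, and their sifted colimits are computed on underlying objects \cite[3.2.3]{Lu}. So $\ell^*$ preserves sifted colimits. By \eqref{BC}, $\ell^*\mathsf F\simeq\mathsf T$ preserves all colimits. Every $\DD$-algebra is a geometric realization of free ones, so $\ell^*$ preserves finite coproducts too. It therefore preserves all colimits and has a right adjoint $\ell_*$. Passing to right adjoints in \eqref{BC} identifies the underlying object of $\ell_*A$ with $\lim_\Delta A$.

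In general, embed $\CC$ in its $\infty$-category of presheaves, enlarging the universe if necessary. For Day convolution, the Yoneda embedding is symmetric monoidal \cite[4.8.1]{Lu}. It is also fully faithful and preserves limits. Hence both $\ell^*$ and $\ell_*$ preserve the algebras with representable values, and the adjunction restricts to $\CC$.
\end{proof}

\begin{rmk}
No further natural structure can be put on totalizations. Take for $\CC$ the $\infty$-category of spaces. By \eqref{BC}, the functor $A\mapsto(\lim_\Delta A)^k$ on $\OO$-algebras is corepresented by $\ell^*\mathsf F(\{1,\dots,k\})$. Since $\ell^*$ is fully faithful, the space of natural transformations $(\lim_\Delta A)^k\to\lim_\Delta A$ is the free $\DD$-algebra on $k$ generators. Thus the natural operations on homotopy totalizations of $\LL_d$-algebras are exactly those of $E_d$-algebras. For $\LL^{cyc}_{2m}$ they are exactly those of $\DD_{2m}\rtimes\TT$-algebras.
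\end{rmk}

\end{document}
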